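\documentclass{article}
\usepackage{amssymb,amsmath}
\usepackage[hidelinks]{hyperref}
\usepackage{ntheorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{teo}[lem]{Theorem}
\newtheorem{os}[lem]{Remark}
\newtheorem{defi}[lem]{Definition}
\newtheorem{prop}[lem]{Proposition}
\newcommand{\qed}{\nobreak\hfill$\square$\par\medbreak}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathcal N}
\begin{document}

\title{The exact exponent in kernel bounds for parabolic operators with first-order degeneracy at the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We determine, up to a polynomial factor and uniformly in all variables, the heat kernel of
\[
\mbox{Tr}\,(QD^2)+\frac{b\cdot\nabla_x+cD_y}{y}
\]
in the half-space $\R^{N+1}_+$ under Neumann or oblique boundary conditions. The upper and the lower bound contain the same exponential. Its leading term is explicit and, unless the boundary condition is conormal, it is not given by the Riemannian distance.
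\end{abstract}

\section{Introduction}

This paper is concerned with the heat kernel of the singular operator
\begin{equation}\label{general}
\mbox{Tr}\,(QD^2)+\frac{b\cdot\nabla_x+cD_y}{y}
\end{equation}
in $\R^{N+1}_+=\{(x,y):x\in\R^N,\ y>0\}$, with a Neumann or oblique condition at $y=0$. The matrix $Q$ is constant and positive definite, $c/q_{N+1,N+1}>-1$, and $b=0$ if $c=0$. In coordinates in which the principal part is the Laplacian, and after renaming $c$, the problem becomes
\begin{equation}\label{model}
\LL=\Delta+\frac cy\left(D_y+\beta\cdot\nabla_x\right),\qquad \lim_{y\to0}y^c\left(D_yu+\beta\cdot\nabla_xu\right)=0,
\end{equation}
with $c>-1$ and $\beta\in\R^N$. We write $p$ for the heat kernel of $\LL$ with respect to $y^c\,dx\,dy$, and we set
\[
V(t,z_1,z_2)=t^{\frac{N+1}2}(y_1+\sqrt t)^{\frac c2}(y_2+\sqrt t)^{\frac c2},\qquad z_i=(x_i,y_i).
\]

\medskip
For $\beta=0$ the variables separate and $p$ is expressed by a Bessel function, see \cite{MNS-Caffarelli}. The $L^p$ theory for general $\beta$ is developed in \cite{MNS-Singular}. Negro and Spina proved in \cite{NS1} that
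\begin{equation}\label{NS}
p(t,z_1,z_2)\le \frac C{V(t,z_1,z_2)}\exp\left(-\frac{|z_1-z_2|^2}{kt}\right)
\end{equation}
for some $C,k>0$. In \cite{NS2} they added gradient estimates and the reverse inequality, with other values of $C$ and $k$. To our knowledge these are the best bounds available. The two values of $k$ are not specified, so the bounds determine $p$ only up to a factor $\exp(C|z_1-z_2|^2/t)$.

\medskip
Our main results, Theorems \ref{main} and \ref{main-general}, reduce this factor to a polynomial one. With $\Lambda=1+|z_1-z_2|^2/t$, we prove that for all $t>0$ and $z_1,z_2\in\R^{N+1}_+$
\begin{equation}\label{intro-main}
\frac{\Lambda^{-M}}{CV}\exp\left(-\frac{\rho^2}{4t}-\Gamma\right)\le p(t,z_1,z_2)\le \frac{C\Lambda^{M}}{V}\exp\left(-\frac{\rho^2}{4t}-\Gamma\right).
\end{equation}
Here $\rho=\rho(z_1,z_2)$ is the Euclidean distance from $z_2$ to the set consisting of $z_1$ and the two half-lines
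\[
\{(x_1+s\beta,-y_1-s):s\ge0\},\qquad \{(x_1-s\theta\beta,-y_1-s):s\ge0\},\qquad \theta=\frac{c^-}{2+c}.
\]
The term $\Gamma$ is the action of a one-dimensional Coulomb problem (Definition \ref{def-exp}). It satisfies $0\le\Gamma\le C\Lambda^{1/3}$, and it vanishes unless $c>0$ and $\beta\cdot(x_2-x_1)<0$.

Three features of \eqref{intro-main} cannot be seen in \eqref{NS}.
\begin{itemize}
\item[(i)] Heat travels faster along the boundary in the direction of $\beta$. The infimum of the constants $k$ allowed in \eqref{NS} is $4(1+|\beta|^2)$, while the supremum of those allowed in the lower bound is $4$. For $\beta\ne0$ the two constants therefore cannot be made equal, and the formula of Varadhan \cite{Varadhan} and bounds of Li--Yau type \cite{LiYau} fail for the Riemannian distance.
\item[(ii)] For $-1<c<0$ there is a second fast direction, opposite to the first. In this range the leading term of the exponent depends on the coefficient $c$ of the first-order part.
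\item[(iii)] For $c>0$, propagation near the boundary against $\beta$ is damped by a stretched exponential of order exactly $1/3$, whose constant we compute.
\end{itemize}

\medskip
When $c=0$, \eqref{model} generates an obliquely reflected Brownian motion, and (i) is a known phenomenon. We refer to \cite{Keller} for half-lines of images, to \cite{AO,IMS} for large deviations in the presence of a boundary, and to \cite{EF} for Green function asymptotics. Our contribution is the singular case $c\ne0$. For $c<0$ the horizontal motion involves the principal value drift of a Bessel process of dimension less than one, studied in \cite{Bertoin}. For Schr\"odinger operators with long range potentials, two-sided bounds with unspecified constants in the exponent are proved in \cite{ChenWang}. In contrast with (i), Varadhan's formula survives for a class of critical divergence-free drifts in the whole space \cite{FengZhao}.

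\medskip
The proof is organized as follows. In Section \ref{L2} we recall the bounds of \cite{NS1,NS2}, which we use near the diagonal and as a Harnack inequality, and we reduce the problem to $N=1$. Section \ref{Section exponent} collects the properties of $\rho$ and $\Gamma$. In Section \ref{Section kernel} we obtain the upper bound from explicit supersolutions. A single family of them covers all $c>-1$, and its two extreme members account for the two half-lines above. For the lower bound we average $\log p$ against a moving probability density. This idea goes back to Nash \cite{Nash} and, for exact exponents, to Norris \cite{Norris}. Here the density has to travel inside the boundary layer, with a profile given by those extreme supersolutions. Section \ref{Section oblique} returns to the operator \eqref{general}.

\bigskip
\noindent\textbf{Notation.} Throughout, $N\ge1$, $z=(x,y)$, $d\mu=y^c\,dx\,dy$ and $L^2_c=L^2(\R^{N+1}_+,\mu)$. The space $H^1_c$ consists of the $u\in L^2_c$ with $\nabla u\in L^2_c$. We put $B(z)=\{z'\in\R^{N+1}_+:|z-z'|<1\}$, so that $\mu(B(z))\simeq(1+y)^c$, where $\simeq$ means that the ratio lies between two positive constants. The symbols $a\wedge b$, $a\vee b$, $a^\pm=(\pm a)\vee0$ have their usual meaning. The constants $C,M$ may change from line to line. Unless otherwise stated, they depend only on $N,c,\beta$.

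\section{The operator $\LL$ in $L^2_c$}\label{L2}

Let $c>-1$, $\beta\in\R^N$, and put
\[
\NN u=D_yu+\beta\cdot\nabla_xu,\qquad A\nabla u=(\nabla_xu-\beta D_yu,\ \NN u).
\]
The constant matrix $A$ has symmetric part $I$, and $\LL u=y^{-c}\,\mbox{div}(y^cA\nabla u)$. We realize $-\LL$ in $L^2_c$ through the form
\[
\mathfrak a(u,v)=\int_{\R^{N+1}_+}A\nabla u\cdot\nabla\overline v\,d\mu,\qquad D(\mathfrak a)=H^1_c.
\]
The space $C_c^\infty(\overline{\R^{N+1}_+})$ is dense in $H^1_c$ by \cite[Theorem 4.9]{MNS-Sobolev}.

The model operator of \cite{NS1,NS2} is $\Delta_x+2a\cdot\nabla_xD_y+D_{yy}+\frac cyD_y$, $|a|<1$, with form $\int(\nabla u\cdot\nabla\overline v+2D_yu\,a\cdot\nabla_x\overline v)\,d\mu$. The change of variables
\begin{equation}\label{change}
(x,y)\mapsto\left((I-a\otimes a)^{-\frac12}(x-ay),\,y\right)
\end{equation}
carries this form into $\mathfrak a$, with $\beta=-a/\sqrt{1-|a|^2}$, and multiplies $\mu$ by a constant. Every $\beta\in\R^N$ arises in this way. The results of those papers thus read as follows.

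\begin{teo}[\cite{NS1,NS2}]\label{known}
The semigroup $P_t=e^{t\LL}$ and its adjoint are analytic in $L^2_c$, positive and $L^\infty$-contractive. Moreover $P_t$ has a kernel $p$ with respect to $\mu$, and there are $C,k\ge1$ such that for $t>0$, $z_1,z_2\in\R^{N+1}_+$ and $i=1,2$
\begin{equation}\label{rough}
C^{-1}e^{-k|z_1-z_2|^2/t}\le t^{\frac{N+1}2}(y_i+\sqrt t)^c\,p(t,z_1,z_2)\le Ce^{-|z_1-z_2|^2/(kt)}.
\end{equation}
\end{teo}

By interior regularity for $\LL$ and $\LL^*$ we may take $p$ continuous, and then the semigroup law for $p$ holds pointwise. The upper bound in \eqref{rough} lets $P_t$ act on functions of exponential growth.

\begin{prop}\label{invariance}
The following properties hold.
\begin{itemize}
\item[(i)] $p(\lambda^2t,\lambda z_1,\lambda z_2)=\lambda^{-(N+1+c)}p(t,z_1,z_2)$ for $\lambda>0$.
\item[(ii)] $p$ depends on $x_1,x_2$ only through $x_2-x_1$, and it is symmetric in $y_1,y_2$.
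\item[(iii)] If $\beta\neq0$, then $p$ is the product of the kernel for $N=1$ and parameter $|\beta|$, in the variables $(x\cdot\beta/|\beta|,y)$, and of the Gauss--Weierstrass kernel of $\beta^\perp\subset\R^N$.
\end{itemize}
\end{prop}
{\sc Proof.} The form is homogeneous under dilations and invariant under translations in $x$. Passing to the adjoint replaces $\beta$ by $-\beta$, and so does the reflection $x\mapsto-x$. Hence $p(t,z_1,z_2)=p(t,(-x_2,y_2),(-x_1,y_1))$, and a translation by $x_1+x_2$ completes the proof of (ii). In (iii) the form is the tensor sum of the forms of the two factors. \qed

Set $\tilde p(t,z_1,z_2)=(1+y_2)^c\,p(t,z_1,z_2)$ and $K=2k^2-1\ge1$, with $k$ as in \eqref{rough}.

\begin{lem}\label{Harnack}
For $t\ge1$ and $z,z',z_1,z_2\in\R^{N+1}_+$,
\begin{equation}\label{H}
\begin{split}
p(t,z,z_2)&\le Ce^{|z-z'|^2}p(t+K,z',z_2),\\
p(t,z_1,z)&\le Ce^{|z-z'|^2}p(t+K,z_1,z').
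\end{split}
\end{equation}
Consequently, for $t\ge K+1$ and $t_1,t_2\ge1$,
\begin{align}
\tilde p(t-K,z_1,z_2)&\le C\,P_t\mathbf 1_{B(z_2)}(z_1),\label{H1}\\
\tilde p(t_1,z_1,z)\,\tilde p(t_2,z,z_2)&\le C\,\tilde p(t_1+t_2+2K,z_1,z_2).\label{H2}
\end{align}
\end{lem}
{\sc Proof.} Since $\frac12|z'-z_2|^2\le|z-z_2|^2+|z-z'|^2$, the first inequality in \eqref{H} for $t=1$ follows from \eqref{rough} with $i=2$. The semigroup law extends it to $t>1$, and the second inequality is proved in the same way. Integrating \eqref{H} over $B(z_2)$ gives \eqref{H1}. For \eqref{H2}, write the kernel on the right as the composition of the kernels at times $t_1+K$ and $t_2+K$, restrict the integral to $B(z)$, and use \eqref{H}. \qed

\section{The exponent}\label{Section exponent}

\begin{defi}\label{def-exp}
Let $\theta=c^-/(2+c)\in[0,1)$. For $z_1,z_2\in\R^{N+1}_+$ and $t>0$ we define
\[
\rho_*^2=\min_{s\ge0,\ \lambda\in\{1,-\theta\}}\left(|x_2-x_1-s\lambda\beta|^2+(y_1+y_2+s)^2\right),\qquad \rho=|z_1-z_2|\wedge\rho_*,
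\]
and
\[
\Gamma(t,z_1,z_2)=\inf_{0\le h\in H^1_0(0,1)}\int_0^1\left(\frac{h'(\sigma)^2}{4t}+\frac{c^+\,\big(\beta\cdot(x_1-x_2)\big)^+}{2\big((1-\sigma)y_1+\sigma y_2+h(\sigma)\big)}\right)d\sigma .
\]
\end{defi}

Both $\rho^2/t$ and $\Gamma$ are invariant under $(t,z_1,z_2)\mapsto(\lambda^2t,\lambda z_1,\lambda z_2)$, and both are symmetric in $y_1,y_2$. The component of $x_2-x_1$ orthogonal to $\beta$ adds its square to $\rho^2$ and does not affect $\Gamma$.

\medskip
\emph{From now until the end of Section \ref{sub-lower} we assume $N=1$ and $\beta>0$.} We write
\[
X=x_2-x_1,\qquad Y=y_1+y_2,\qquad m=\begin{cases}\beta&\text{if }X\ge0,\\ \theta\beta&\text{if }X<0,\end{cases}
\]
and we introduce the unit vector
\begin{equation}\label{xikappa}
(\xi,\kappa)=\frac{(X,Y)}{\sqrt{X^2+Y^2}}\quad\text{if }m|X|\le Y,\qquad
(\xi,\kappa)=\frac{(\mbox{sgn}\,X,\,m)}{\sqrt{1+m^2}}\quad\text{if }m|X|>Y.
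\end{equation}
Note that $m=0$ exactly when $c\ge0$ and $X<0$. If $m=0$ then $\rho=|z_1-z_2|$, and if $m>0$ then $\Gamma=0$.

\begin{lem}\label{geometry}
One has $\rho_*=\xi X+\kappa Y$ and
\begin{gather}
\kappa=\frac m{\sqrt{1+m^2}}\vee\frac Y{\sqrt{X^2+Y^2}},\qquad \kappa\ge\beta\xi,\qquad(2+c)\kappa\ge c\beta\xi,\label{admissible}\\
\frac{|z_1-z_2|}{\sqrt{1+\beta^2}}\le\rho\le|z_1-z_2|,\qquad Y\le\rho_*\le\frac{|X|}{\sqrt{1+m^2}}+Y.\label{rho-bounds}
\end{gather}
Moreover $0\le\Gamma\le C(X^2/t)^{1/3}$ and, for fixed $z_1,z_2$,
\begin{equation}\label{Gamma-time}
\tfrac tT\,\Gamma(t)\le\Gamma(T)\le\Gamma(t),\qquad 0<t\le T.
\end{equation}
\end{lem}
{\sc Proof.} We have $\rho_*^2=\min_{s\ge0}\big((|X|-ms)^2+(Y+s)^2\big)$. The minimum equals $X^2+Y^2$ if $m|X|\le Y$, and $(|X|+mY)^2/(1+m^2)$ otherwise. This gives the formula for $\rho_*$. The formula for $\kappa$ is clear from \eqref{xikappa}. It yields $\kappa\ge m|\xi|$, from which the two inequalities in \eqref{admissible} follow by considering the sign of $X$. It also yields $|\xi|\le(1+m^2)^{-1/2}$, hence the upper bound for $\rho_*$. If $m|X|>Y$, then $(|X|+mY)^2\ge X^2+Y^2\ge|z_1-z_2|^2$, which gives the lower bound for $\rho$.

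To bound $\Gamma$, take $h=(t|X|)^{1/3}(\sigma(1-\sigma))^{2/3}$. Inequality \eqref{Gamma-time} is immediate from the definition. \qed

By scaling and symmetry it will be enough to study the following configurations.

\begin{defi}
Let $\eps_0=1\wedge\frac\beta2$. A triple $(t,z_1,z_2)$ is \emph{normalized} if $t\ge4$, $y_1\le y_2$ and $\rho(z_1,z_2)=2t$. It is \emph{grazing} if, in addition, $m=0$ and $y_2\le\eps_0t$.
\end{defi}

For a normalized triple $\rho^2/(4t)=t$. For $0\le s\le t$ we put $d(s)=s\wedge(t-s)$.

\begin{lem}\label{orbit}
Let $(t,z_1,z_2)$ be normalized with $m=0$, and put $\omega=c\beta|X|/(2t)$ and $R=1+16c/\beta$.
\begin{itemize}
\item[(i)] If the triple is not grazing, then $\Gamma\le C\log t$.
\item[(ii)] If it is grazing, then $|X|\ge t$, and there is a smooth concave function $\bar y\ge1$ on $[0,t]$ with $\bar y(0)=y_1+R$, $\bar y(t)=y_2+R$ and
\begin{gather}
\bar y''=-\frac{2\omega}{\bar y^2},\qquad|\bar y'|\le\beta,\qquad\bar y(s)^3\ge\frac{\omega\,d(s)^2}{16},\label{orbit1}\\
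\left|\frac{X^2}{4t}+\int_0^t\left(\frac{\bar y'^2}4+\frac\omega{\bar y}\right)ds-t-\Gamma\right|\le C.\label{orbit2}
\end{gather}
\end{itemize}
\end{lem}
{\sc Proof.} Here $|z_1-z_2|=2t$, so $0\le\omega\le c\beta$. Let $\mathcal S_r$ be the infimum of $\int_0^t(y'^2/4+\omega/y)\,ds$ over positive $H^1$ paths from $y_1+r$ to $y_2+r$. Replacing a path by its maximum with the affine path does not increase the integral. Hence
\[
\mathcal S_0=\frac{(y_1-y_2)^2}{4t}+\Gamma,\qquad\text{that is,}\qquad\frac{X^2}{4t}+\mathcal S_0=t+\Gamma .
\]
By the direct method, $\mathcal S_R$ is attained by a path $\bar y\ge R$, which solves the Euler equation in \eqref{orbit1}.

Shifting paths upwards shows that $\mathcal S_R\le\mathcal S_0$, and the affine path shows that $\mathcal S_R\le Ct$. Conversely, go from $y_1$ to $y_1+R$ along $y_1+Rs^{2/3}$, $0\le s\le1$, then run through $\bar y$ in time $t-2$, and finally descend to $y_2$ in the same way as we went up. This gives $\mathcal S_0\le C+\frac t{t-2}\mathcal S_R\le\mathcal S_R+C$, and proves \eqref{orbit2}. If $y_2>\eps_0t$, the affine path gives $\mathcal S_R\le\frac{(y_1-y_2)^2}{4t}+\omega\int_0^t(R+\eps_0s)^{-1}ds$, and (i) follows.

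Now let $y_2\le\eps_0t$, so that $X^2\ge3t^2$. The quantity $\bar y'^2/4-\omega/\bar y$ is constant. Evaluating it at a point where $\bar y'=(y_2-y_1)/t$, we see that it is at most $\eps_0^2/4$. Thus $\bar y'^2\le\eps_0^2+4\omega/R\le\beta^2$. Finally, fix $s$ and write $d=d(s)$. By concavity and positivity, $\bar y\le2\bar y(s)$ on $[s-\frac d2,s+\frac d2]$, so $\bar y''\le-\omega/(2\bar y(s)^2)$ there. Therefore
\[
2\bar y(s)\ge2\bar y(s)-\bar y(s-\tfrac d2)-\bar y(s+\tfrac d2)\ge\frac{\omega d^2}{8\bar y(s)^2}.
\]
\qed

\section{Kernel estimates}\label{Section kernel}

\subsection{Supersolutions and the upper bound}

We begin with a comparison principle.

\begin{lem}\label{comparison}
Let $U\ge0$ be of class $C^1$ in $s$ and $C^2$ in $z$ on $[0,t]\times\overline{\R^2_+}$, and let $E\ge0$ be continuous. Assume that $U$, these derivatives and $E$ grow at most exponentially in $|z|$. If
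\[
\partial_sU+\LL U\le E\quad\text{for }y>0,\qquad\NN U\le0\quad\text{for }y=0,
\]
then $P_tU(t)\le U(0)+\int_0^tP_sE(s)\,ds$ in $\R^2_+$.
\end{lem}
{\sc Proof.} Take $\chi\in C_c^\infty(\R)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. For $\lambda\geq1$ put $\chi_\lambda(z)=\chi(\frac{x-\beta y}\lambda)\chi(\frac y\lambda)$ and $W=\chi_\lambda U$. Since $\NN\chi_\lambda=0$ for $y\le\lambda$, we have $\NN W\le C_{\lambda,U}\,y$ and
\[
\partial_sW+\LL W\le\chi_\lambda E+E_\lambda,\qquad E_\lambda=U\LL\chi_\lambda+2\nabla U\cdot\nabla\chi_\lambda .
\]
The functions $E_\lambda$ have a common exponential majorant and tend to $0$ pointwise as $\lambda\to\infty$.

Let $0\le\psi_0\in C_c^\infty(\R^2_+)$ and $\psi(s)=P_s^*\psi_0$, which is bounded and nonnegative. Integrate $\mathfrak a(W,\psi)$ by parts over $\{y>\delta\}$. The boundary term is $-\delta^c\int(\psi\,\NN W)(x,\delta)\,dx$, which is bounded below by a constant times $-\delta^{c+1}$. Letting $\delta\to0$ we obtain
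\[
\frac d{ds}\int W\psi\,d\mu=\int\psi\,\partial_sW\,d\mu-\mathfrak a(W,\psi)\le\int(\chi_\lambda E+E_\lambda)\psi\,d\mu .
\]
Integrate in $s$ and let $\lambda\to\infty$, using \eqref{rough} and dominated convergence. Since $\psi_0$ is arbitrary and both sides of the asserted inequality are continuous, the lemma follows. \qed

\begin{lem}\label{waves}
Let $(\xi,\kappa)$ be given by \eqref{xikappa}, and let
\begin{equation}\label{def-f}
f(y)=\big(1+(\kappa-\beta\xi)y\big)e^{-\kappa y},\qquad H(z)=e^{\xi(x-x_2)-\kappa y_2}f(y).
\end{equation}
Then $P_sH\le e^sH$ for $s>0$.
\end{lem}
{\sc Proof.} Put $\alpha=\kappa-\beta\xi\ge0$. Then $f'+\beta\xi f=-\alpha^2ye^{-\kappa y}$ and $f''=\kappa^2f-2\kappa\alpha e^{-\kappa y}$. Hence $\NN H=0$ for $y=0$, and by \eqref{admissible}
\[
\LL H=H-(\kappa-\beta\xi)\big((2+c)\kappa-c\beta\xi\big)e^{\xi(x-x_2)-\kappa(y+y_2)}\le H .
\]
Apply Lemma \ref{comparison} to $e^{-s}H$. \qed

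The function $H$ controls the heat that passes near the boundary. In the next proof it absorbs the error made by a radial barrier.

\begin{prop}\label{upper}
For every normalized triple, $P_t\mathbf 1_{B(z_2)}(z_1)\le Ct^Me^{-t-\Gamma}$.
\end{prop}
{\sc Proof.} \emph{Case 1: the triple is not grazing.} Then $\Gamma\le C\log t$, so it suffices to prove the bound without $\Gamma$. By \eqref{admissible}, $\kappa$ is bounded below by a positive constant: this is clear if $m>0$, while if $m=0$ we have $Y\ge\eps_0t$ and $|X|\le2t$. Hence $|\xi|\le1-2\delta$ for some $\delta=\delta(c,\beta)\in(0,\frac12]$. Fix
\begin{gather*}
L=2/\delta,\qquad C_0=1+|c|(1+\beta),\qquad n=2LC_0,\qquad C_1=2(2n+C_0),\\
y_0=n(n+2),\qquad y_*=(C_1/\delta)\vee(2y_0+4).
\end{gather*}
Observe that
\begin{equation}\label{Hbounds}
H(z)\ge e^{-|\xi||x-x_2|-\kappa(y+y_2)},\qquad H(z_1)\le C(1+y_1)e^{-\rho_*}.
\end{equation}
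If $y_2\le y_*$, then $\mathbf 1_{B(z_2)}\le CH$, and Lemma \ref{waves} gives $P_t\mathbf 1_{B(z_2)}(z_1)\le Ce^{t-\rho_*}\le Ce^{-t}$.

Suppose $y_2>y_*$ and set
\[
\tau=1-\frac{C_1}{y_2}\ge1-\delta,\qquad r(z)=\sqrt{1+|z-z_2|^2},\qquad W(z)=\left(\frac{y_2}y\right)^ne^{-\tau r}.
\]
Then
\begin{equation}\label{tau}
\begin{aligned}
\tau r&\ge r-C_1L&&\text{if }r\le Ly_2,\\
\tau r&\ge|\xi|r+2y_2\ge|\xi||x-x_2|+\kappa(y+y_2)\quad&&\text{if }r\ge Ly_2\text{ and }y\le y_2.
\end{aligned}
\end{equation}
Since $|\nabla r|\le1$, $\Delta r\ge0$ and $c>-1$, for $y\ge y_0$ we have
\begin{align*}
\frac{\LL W}W&\le\tau^2+\frac1y\left(2\tau n\frac{y-y_2}r+|c|(1+\beta)+\frac{n(n+2)}y\right)\\
&\le\tau+\frac1y\left(2\tau n\frac{y-y_2}r+C_0\right).
\end{align*}
If $y\ge y_2/2$, the right-hand side is at most $\tau+C_1/y_2=1$. If $y_0\le y\le y_2/2$ and $r\le Ly_2$, the last bracket is at most $-n/(2L)+C_0=0$. If $y_0\le y\le y_2/2$ and $r\ge Ly_2$, then $\LL W\le CW\le Cy_2^nH$ by \eqref{Hbounds} and \eqref{tau}.

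Let $U=\chi(y)W$, where $0\le\chi\le1$ is smooth, vanishes for $y\le y_0$ and equals $1$ for $y\ge y_0+1$. In the strip $y_0\le y\le y_0+1$ we have $|\LL U|\le Cy_2^ne^{-\tau r}$ and $r\ge|\xi||x-x_2|+\kappa(y_2-y)$. So \eqref{tau} gives $|\LL U|\le Cy_2^nH$ there. Altogether
\[
\LL U\le U+Cy_2^nH\quad\text{in }\R^2_+ .
\]
Lemma \ref{comparison} applied to $e^{-s}U$, together with Lemma \ref{waves}, yields
\[
P_tU(z_1)\le e^t\big(U(z_1)+Cty_2^nH(z_1)\big).
\]
By \eqref{tau}, $\tau r(z_1)\ge\rho-C$. Hence $U(z_1)\le C(1+y_2-y_1)^ne^{-\rho}\le Ct^ne^{-2t}$. Since $\rho_*\ge y_2\vee\rho$, we also have
\[
y_2^nH(z_1)\le C\rho_*^{n+1}e^{-\rho_*}\le Ct^{n+1}e^{-2t}.
\]
As $\mathbf 1_{B(z_2)}\le CU$, the claim follows.

\smallskip
\emph{Case 2: the triple is grazing.} Here $c\ge0$. Take $\omega,R,\bar y$ from Lemma \ref{orbit}, and put $\xi_0=X/(2t)\in[-1,-\frac12]$ and $\eta=\bar y'/2$. Then $\omega=-c\beta\xi_0$, $\eta'=-\omega/\bar y^2$ and $|\eta|\le\beta/2$. In particular $\eta+\beta\xi_0\le0$ and $c\eta^+\le\omega$. Define
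\begin{gather*}
U(s,z)=\exp\Big(\xi_0(x-x_2)+\eta(s)\big(y-\bar y(s)\big)+g(s)\Big),\\
g(s)=\int_s^t\left(\xi_0^2-\eta^2-\frac\omega{\bar y}+\frac{2c\eta^+}{\bar y}\right)ds'.
\end{gather*}
Then $\NN U=(\eta+\beta\xi_0)U\le0$, and
\begin{align*}
\frac{\partial_sU+\LL U}U&=g'+\xi_0^2-\eta^2+\frac\omega{\bar y}-\frac{\omega y}{\bar y^2}-\frac{\omega-c\eta}y\\
&\le(\omega-c\eta^+)\left(\frac2{\bar y}-\frac y{\bar y^2}-\frac1y\right)\le0 .
\end{align*}
Since $\mathbf 1_{B(z_2)}\le CU(t,\cdot)$, Lemma \ref{comparison} gives $P_t\mathbf 1_{B(z_2)}(z_1)\le CU(0,z_1)$. By concavity,
\[
\int_0^t\frac{2\eta^+}{\bar y}\,ds=\log\frac{\max\bar y}{\bar y(0)}\le\log(1+\beta t).
\]
Therefore, by \eqref{orbit2},
\[
U(0,z_1)\le Ct^c\exp\left(-\frac{X^2}{4t}-\int_0^t\Big(\eta^2+\frac\omega{\bar y}\Big)ds\right)\le Ct^ce^{-t-\Gamma}.
\]
\qed

\subsection{Moving densities and the lower bound}\label{sub-lower}

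\begin{lem}\label{entropy}
Let $t>0$ and let $\varphi(s)\in H^1_c$, $0\le s\le t$, be uniformly bounded probability densities with respect to $\mu$, Lipschitz in $s$ with values in $L^2_c$. Let $v$ be a vector field on $\{\varphi>0\}$ such that, for a.e.\ $s$, $\varphi v\in L^2_c$ and
\begin{equation}\label{continuity}
\int\psi\,\partial_s\varphi\,d\mu=\int\varphi\,v\cdot\nabla\psi\,d\mu\qquad\text{for all }\psi\in H^1_c .
\end{equation}
If $\int|z-z_1|^2\varphi(0)\,d\mu+\int|z-z_2|^2\varphi(t)\,d\mu\le D$, then
\[
-\log\tilde p(t+2K,z_1,z_2)\le\frac14\int_0^t\!\!\int_{\{\varphi>0\}}\big|v+A^T\nabla\log\varphi\big|^2\varphi\,d\mu\,ds+C(1+D).
\]
\end{lem}
{\sc Proof.} Let $u(s)=p(t+K-s,\cdot,z_2)$. By \eqref{rough} and analyticity, $u$ is bounded, belongs to $C^1([0,t];H^1_c)$, and satisfies $\partial_su=-\LL u$. For $\eps>0$ both $\ell=\log(1+u/\eps)$ and $\varphi/(u+\eps)$ belong to $H^1_c$. Since $A\nabla\ell\cdot\nabla\ell=|\nabla\ell|^2$, for a.e.\ $s$ we have
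\begin{align*}
\frac d{ds}\int\varphi\ell\,d\mu&=\int\varphi\,v\cdot\nabla\ell\,d\mu+\mathfrak a\Big(u,\frac\varphi{u+\eps}\Big)\\
&=\int\Big((v+A^T\nabla\log\varphi)\cdot\nabla\ell-|\nabla\ell|^2\Big)\varphi\,d\mu\\
&\le\frac14\int|v+A^T\nabla\log\varphi|^2\varphi\,d\mu .
\end{align*}
Integrate over $[0,t]$. The left-hand side becomes
\[
\int\varphi(t)\log(u(t)+\eps)\,d\mu-\int\varphi(0)\log(u(0)+\eps)\,d\mu.
\]
By \eqref{rough} and \eqref{H},
\begin{align*}
u(t,z)&\ge C^{-1}(1+y_2)^{-c}e^{-k|z-z_2|^2},\\
u(0,z)+\eps&\le Ce^{|z-z_1|^2}\big(p(t+2K,z_1,z_2)+\eps\big).
\end{align*}
Insert these bounds and let $\eps\to0$. \qed

Fix an even function $\Phi=\Psi^2$ with $\Psi\in C_c^\infty(-1,1)$ and $\int\Phi=1$, so that $\int\Phi'^2/\Phi<\infty$. Our densities will have width
\[
w(s)=\delta\sqrt{1+d(s)},\qquad 0<\delta\le1 .
\]
The point of this choice is that $w'^2+w^{-2}\le C_\delta/(1+d)$, whose integral over $[0,t]$ is at most $C_\delta\log(2+t)$. We first move along a curve in the interior.

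\begin{lem}\label{paths}
Let $\zeta=(\zeta_1,\zeta_2)$ be a Lipschitz curve on $[0,t]$ with $\zeta_2\ge2w$, $|\zeta'|\le D$ and $|\zeta(0)-z_1|+|\zeta(t)-z_2|\le D$. Then, with $C$ depending also on $\delta$ and $D$,
\[
-\log\tilde p(t+2K,z_1,z_2)\le\int_0^t\left(\frac{|\zeta'|^2}4-\frac{c\beta\zeta_1'}{2\zeta_2}+C|c|\frac{1+d}{\zeta_2^3}\right)ds+C\log(2+t).
\]
\end{lem}
{\sc Proof.} Put
\[
\phi=\frac1{w^2}\Phi\Big(\frac{x-\zeta_1}w\Big)\Phi\Big(\frac{y-\zeta_2}w\Big),\qquad\varphi=y^{-c}\phi,\qquad v=\zeta'+\frac{w'}w(z-\zeta).
\]
Then $\partial_s\phi+\mbox{div}(\phi v)=0$, which gives \eqref{continuity}. Since $A^T(e_1,e_2)=(e_1+\beta e_2,\,e_2-\beta e_1)$, we have
\[
v+A^T\nabla\log\varphi=\zeta'+Z-\frac cy(\beta,1),\qquad Z=\frac{w'}w(z-\zeta)+A^T\nabla\log\phi .
\]
As $\Phi$ is even and $y\ge\zeta_2/2\ge w$ on the support of $\phi$,
\[
\int Z\phi\,dz=0,\qquad\int\Big(|Z|^2+\frac1{y^2}\Big)\phi\,dz\le\frac C{1+d},\qquad\left|\int\frac\phi y\,dz-\frac1{\zeta_2}\right|\le\frac{Cw^2}{\zeta_2^3}.
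\]
Expanding the square, we get
\[
\int|v+A^T\nabla\log\varphi|^2\varphi\,d\mu\le|\zeta'|^2-2c\,\frac{\beta\zeta_1'+\zeta_2'}{\zeta_2}+C|c|\frac{1+d}{\zeta_2^3}+\frac C{1+d}.
\]
Finally $|\int_0^t\zeta_2'/\zeta_2\,ds|=|\log(\zeta_2(t)/\zeta_2(0))|\le C\log(2+t)$, and Lemma \ref{entropy} applies. \qed

\begin{cor}\label{segment}
Let $t>0$, $0<\eps\le1$, and let $z,z'\in\overline{\R^2_+}$ satisfy $|z-z'|=2t$ and $y\vee y'\ge\eps t$. If $z_1,z_2\in\R^2_+$ satisfy $|z_1-z|\le1$ and $|z_2-z'|\le1$, then
\[
-\log\tilde p(t+2K,z_1,z_2)\le t+C_\eps\log(2+t).
\]
\end{cor}
{\sc Proof.} The curve $\zeta(s)=z+\frac st(z'-z)+(0,1)$ satisfies $|\zeta'|=2$ and $\zeta_2\ge\eps(1+d)$. Apply Lemma \ref{paths} with $\delta=\eps/2$. \qed

Next we move inside the boundary layer.

\begin{lem}\label{boundary}
Let $(\xi,\kappa)=(1,\beta)/\sqrt{1+\beta^2}$, or let $c<0$ and $(\xi,\kappa)=(-1,\theta\beta)/\sqrt{1+\theta^2\beta^2}$. Then for $t>0$ and $x_0\in\R$
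\[
-\log\tilde p\big(t+2K,(x_0,1),(x_0+2t/\xi,1)\big)\le t+C\log(2+t).
\]
\end{lem}
{\sc Proof.} Take $f$ as in \eqref{def-f}. Let $F=f^2/\int_0^\infty f^2y^cdy$, and let $j=f'/f$, which is bounded. Denote by $\langle\cdot\rangle$ the mean with respect to $Fy^cdy$. We claim that
\begin{equation}\label{virial}
\langle j^2\rangle=\kappa^2,\qquad\beta\xi\langle j\rangle=-\kappa^2 .
\end{equation}
In the first case $j=-\kappa=-\beta\xi$, and \eqref{virial} is clear. In the second case $\beta\xi=(2+c)\kappa/c$ and, with $r=2\kappa y$,
\[
f=\frac{c-r}c\,e^{-r/2},\qquad f'=\kappa\,\frac{r-c-2}c\,e^{-r/2}.
\]
Under the probability measure proportional to $r^ce^{-r}dr$, the variable $r$ has mean and variance $c+1$. Hence $(c-r)^2$ and $(r-c-2)^2$ both have mean $c+2$, and $(c-r)(r-c-2)$ has mean $-c$. Thus $\langle j^2\rangle=\kappa^2$ and $\langle j\rangle=-c\kappa/(c+2)$, which is \eqref{virial}. Since $\xi^2+\kappa^2=1$, it follows that $2\xi-2\beta\langle j\rangle=2/\xi$.

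Define
\[
g(y)=\frac{2\beta}{F(y)y^c}\int_0^y\big(j(r)-\langle j\rangle\big)F(r)r^c\,dr=-\frac{2\beta}{F(y)y^c}\int_y^\infty\big(j(r)-\langle j\rangle\big)F(r)r^c\,dr .
\]
The first expression shows that $g=O(y)$ as $y\to0$, and the second that $g$ is bounded at infinity. Take $\delta=1$, and put $\tilde x=x-x_0-2s/\xi$, $G=w^{-1}\Phi(\tilde x/w)$ and
\[
\varphi=G(s,x)F(y),\qquad v=\left(2\xi-2\beta j(y)+\frac{w'}w\tilde x,\ \ g(y)\frac{G_x}G\right).
\]
Then
\[
\partial_s\varphi+D_x(\varphi v_1)=-2\beta\big(j-\langle j\rangle\big)FG_x=-y^{-c}D_y(y^c\varphi v_2),
\]
and $y^c\varphi v_2\to0$ uniformly as $y\to0$. This gives \eqref{continuity} for $\psi\in C_c^\infty(\overline{\R^2_+})$, and by density for all $\psi\in H^1_c$. Since $\nabla\log\varphi=(G_x/G,2j)$, we find
\[
v+A^T\nabla\log\varphi=(2\xi,2j)+Z,\qquad Z=\left(\frac{w'}w\tilde x+\frac{G_x}G,\ \ (g-\beta)\frac{G_x}G\right).
\]
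For every $y$ we have $\int ZG\,dx=0$ and $\int|Z|^2G\,dx\le C/(1+d)$. By \eqref{virial},
\[
\frac14\int|v+A^T\nabla\log\varphi|^2\varphi\,d\mu\le\xi^2+\langle j^2\rangle+\frac C{1+d}=1+\frac C{1+d}.
\]
The second moments of $\varphi(0)$ and $\varphi(t)$ about the two endpoints are bounded by a constant, so Lemma \ref{entropy} applies. \qed

\begin{prop}\label{lower}
For every normalized triple, $\tilde p(t+10K,z_1,z_2)\ge C^{-1}t^{-M}e^{-t-\Gamma}$.
\end{prop}
{\sc Proof.} In the first two cases below we prove the bound at time $t+2K$. This is enough, by \eqref{H} with $z=z'$.

\smallskip
\emph{Case 1: $\rho=|z_1-z_2|$ and the triple is not grazing.} If $m=0$, then $y_2>\eps_0t$. If $m>0$, then \eqref{rho-bounds} gives $2t\le\rho_*\le2t/\sqrt{1+m^2}+2y_2$. In both cases $y_2\ge\eps t$ with $\eps=\eps(c,\beta)>0$. The claim follows from Corollary \ref{segment}, since $\Gamma\ge0$.

\smallskip
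\emph{Case 2: the triple is grazing.} If $c>0$, apply Lemma \ref{paths} to $\zeta(s)=(x_1+sX/t,\bar y(s))$. Since $\omega\ge c\beta/2$ and $\bar y\ge1$, \eqref{orbit1} gives $\bar y\ge C^{-1}(1+d)^{2/3}$. Hence $\bar y\ge2w$ for small $\delta$, and $\int_0^t(1+d)\bar y^{-3}ds\le C\log t$. Moreover $-c\beta\zeta_1'/(2\zeta_2)=\omega/\bar y$, so the claim follows from \eqref{orbit2}.

If $c=0$, take $\delta=1$ and $\zeta(s)=z_1+\frac st(z_2-z_1)+(0,2w(s))$. Then $\frac14\int_0^t|\zeta'|^2ds=t+\int_0^tw'^2ds$, and Lemma \ref{paths} again gives the claim.

\smallskip
\emph{Case 3: $\rho<|z_1-z_2|$.} Then $m|X|>Y$ and $\rho=\rho_*$, and $(\xi,\kappa)$ is one of the vectors in Lemma \ref{boundary}. Let
\begin{gather*}
x_1'=x_1+\frac\xi\kappa\,y_1,\qquad x_2'=x_2-\frac\xi\kappa\,y_2,\\
t_1=\frac{y_1}{2\kappa},\qquad t_2=\frac{y_2}{2\kappa},\qquad t_0=\frac\xi2(x_2'-x_1')=\frac{|\xi|}2\Big(|X|-\frac Ym\Big)>0 .
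\end{gather*}
Then $|z_i-(x_i',0)|=2t_i$ for $i=1,2$, and
\[
2(t_0+t_1+t_2)=\xi X+\frac{1-\xi^2}\kappa\,Y=\rho_*=2t .
\]
Corollary \ref{segment} with $\eps=\kappa$ bounds from below both $\tilde p(t_1+2K,z_1,(x_1',1))$ and $\tilde p(t_2+2K,(x_2',1),z_2)$. Lemma \ref{boundary} bounds from below $\tilde p(t_0+2K,(x_1',1),(x_2',1))$. The product of the three bounds is at least $C^{-1}t^{-M}e^{-t}$. Two applications of \eqref{H2} conclude the proof. \qed

\subsection{Derivation of the two-sided estimates}

We return to arbitrary $N\ge1$ and $\beta\in\R^N$.

\begin{teo}\label{main}
Let $c>-1$, $\beta\in\R^N$, and let $\rho$ and $\Gamma$ be as in Definition \ref{def-exp}. There are $C,M>0$ such that, for all $t>0$ and $z_1,z_2\in\R^{N+1}_+$,
\[
C^{-1}\Lambda^{-M}\le V(t,z_1,z_2)\,\exp\left(\frac{\rho(z_1,z_2)^2}{4t}+\Gamma(t,z_1,z_2)\right)p(t,z_1,z_2)\le C\Lambda^M,
\]
where $\Lambda=1+|z_1-z_2|^2/t$ and $V=t^{\frac{N+1}2}(y_1+\sqrt t)^{\frac c2}(y_2+\sqrt t)^{\frac c2}$.
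\end{teo}
{\sc Proof.} If $\beta=0$, then $\rho=|z_1-z_2|$ and $\Gamma=0$. The classical formula for the Bessel kernel and the asymptotics of the modified Bessel function $I_\nu$, $\nu=(c-1)/2$, give
\begin{align*}
p&=\frac{e^{-|x_1-x_2|^2/4t}}{(4\pi t)^{N/2}}\,\frac{(y_1y_2)^{-\nu}}{2t}\,I_\nu\Big(\frac{y_1y_2}{2t}\Big)e^{-(y_1^2+y_2^2)/4t}\\
&\simeq t^{-\frac{N+1}2}(t+y_1y_2)^{-\frac c2}e^{-|z_1-z_2|^2/4t}.
\end{align*}
The claim follows because $1\le(y_1+\sqrt t)(y_2+\sqrt t)/(t+y_1y_2)\le C\Lambda^{1/2}$.

Let $\beta\ne0$, and call the time variable $T$. By Proposition \ref{invariance} we may assume $N=1$, $\beta>0$ and $y_1\le y_2$. The assertion is invariant under parabolic scaling. If $\rho^2/(4T)$ is bounded, then so are $\Lambda$ and $\Gamma$ by Lemma \ref{geometry}, and the claim follows from \eqref{rough}.

Suppose then that $\rho^2/(4T)$ is large. Put $K'=-K$ for the upper bound and $K'=10K$ for the lower bound. Choose $t\ge2K+4$ with $t^2/(t+K')=\rho^2/(4T)$, and dilate by the factor $2t/\rho$. After the dilation $(t,z_1,z_2)$ is normalized and $T=t+K'$. By Lemma \ref{geometry},
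\[
\frac{\rho^2}{4T}=t+O(1),\qquad\Gamma(T,z_1,z_2)=\Gamma(t,z_1,z_2)+O(1),\qquad\Lambda\simeq t .
\]
Since $|y_1-y_2|\le Ct$, the ratio $V(T,z_1,z_2)/(1+y_2)^c$ lies between $C^{-1}t^{-M}$ and $Ct^M$. The upper bound now follows from \eqref{H1} and Proposition \ref{upper}, and the lower bound from Proposition \ref{lower}. \qed

\begin{cor}\label{consequences}
The following properties hold.
\begin{itemize}
\item[(i)] $\displaystyle\lim_{t\to0}4t\log p(t,z_1,z_2)=-\rho(z_1,z_2)^2$ for all $z_1,z_2\in\R^{N+1}_+$.
\item[(ii)] Estimate \eqref{NS} holds for every $k>4(1+|\beta|^2)$ and for no $k<4(1+|\beta|^2)$. The reverse estimate holds for every $0<k<4$ and for no $k>4$.
\item[(iii)] Let $c>0$, $\beta\ne0$ and $x_1-x_2=r\beta/|\beta|$ with $r>0$. Then $\rho=|z_1-z_2|$ and
\[
\lim_{y_1,y_2\to0}\Gamma(t,z_1,z_2)=3\left(\frac{\pi c|\beta|}4\right)^{\frac23}\left(\frac{r^2}t\right)^{\frac13}.
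\]
In particular $\Gamma$ cannot be omitted from Theorem \ref{main}, and the power $1/3$ in $\Gamma\le C\Lambda^{1/3}$ is optimal.
\end{itemize}
\end{cor}
{\sc Proof.} Part (i) and the positive statements in (ii) follow from Theorem \ref{main}, from $0\le\Gamma\le C\Lambda^{1/3}$, and from $|z_1-z_2|^2/(1+|\beta|^2)\le\rho^2\le|z_1-z_2|^2$. The negative statements follow from (i). Indeed, $\rho=|z_1-z_2|$ if $x_1=x_2$ or $\beta=0$. If $x_2-x_1=\beta\neq0$, then $\rho^2/|z_1-z_2|^2\to(1+|\beta|^2)^{-1}$ as $y_1,y_2\to0$.

For (iii), let $\Gamma_0$ be the infimum in Definition \ref{def-exp} with $y_1=y_2=0$. Clearly $\Gamma\le\Gamma_0$. Weak compactness in $H^1_0$ and Fatou's lemma show that $\Gamma\to\Gamma_0$ and that $\Gamma_0$ is attained. With $\omega=c|\beta|r/(2t)$, $\Gamma_0$ is the minimum of $\int_0^t(y'^2/4+\omega/y)\,ds$ over nonnegative paths vanishing at $0$ and $t$. Passing to the least concave majorant does not increase the integral, so there is a concave minimizer, which is positive in $(0,t)$. By the Euler equation it satisfies $y'^2/4=\omega/y-\omega/h$, where $h=\max y$. Therefore
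\[
t=\int_0^h\frac{dy}{\sqrt{\omega/y-\omega/h}}=\frac{\pi h^{3/2}}{2\sqrt\omega},\qquad\int_0^t\frac\omega y\,ds=\pi\sqrt{\omega h}.
\]
It follows that $\Gamma_0=2\pi\sqrt{\omega h}-\omega t/h=\frac{3\pi}2\sqrt{\omega h}=3(\pi^2\omega^2t/4)^{1/3}$. \qed

\begin{os}
We do not determine the best power $M$, and we treat real times only. The constants are not claimed to be uniform in $c$ and $\beta$.
\end{os}

\section{General operators and oblique derivative}\label{Section oblique}

Consider now the operator \eqref{general} and write
\[
Q=\begin{pmatrix}Q_1&q\\q^T&\gamma\end{pmatrix},\qquad\mathbf n=\left(\frac bc,1\right),
\]
where $b/c$ is read as $0$ if $c=0$ and $b=0$. The boundary condition is $\lim_{y\to0}y^{c/\gamma}\,\mathbf n\cdot\nabla u=0$. As in \cite[Section 5]{NS1}, the realization in $L^2(\R^{N+1}_+,y^{c/\gamma}dz)$ is the one obtained from the model operator by a linear change of variables. Put $J=(Q_1-q\otimes q/\gamma)^{-1/2}$ and
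\[
\Theta(x,y)=\left(J\Big(x-\frac q\gamma\,y\Big),\ \frac y{\sqrt\gamma}\right),\qquad\beta=\sqrt\gamma\,J\left(\frac bc-\frac q\gamma\right).
\]
A direct computation gives $\Theta Q\Theta^T=I$ and $\sqrt\gamma\,\Theta\mathbf n=(\beta,1)$. Consequently
\[
|\Theta z|^2=Q^{-1}z\cdot z,\qquad1+|\beta|^2=\gamma\,Q^{-1}\mathbf n\cdot\mathbf n ,
\]
and $\beta=0$ exactly when $\mathbf n$ is parallel to the conormal $(q,\gamma)$.

\begin{teo}\label{main-general}
Let $Q$ be symmetric and positive definite, let $\frac c\gamma>-1$, and let $b=0$ if $c=0$. Let $p_Q$ be the heat kernel of \eqref{general} with respect to $y^{c/\gamma}dz$. Define $V,\rho,\Gamma$ with the parameters $c/\gamma$ and $\beta$. There are $C,M>0$, depending on $N,Q,b,c$, such that for all $t>0$ and $z_1,z_2\in\R^{N+1}_+$
\[
\frac{\Lambda^{-M}}C\le V(t,z_1,z_2)\exp\left(\frac{\rho(\Theta z_1,\Theta z_2)^2}{4t}+\Gamma(t,\Theta z_1,\Theta z_2)\right)p_Q(t,z_1,z_2)\le C\Lambda^M,
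\]
where $\Lambda=1+|z_1-z_2|^2/t$. In particular, the infimum of the constants $k$ for which an estimate
\[
p_Q(t,z_1,z_2)\le\frac C{V(t,z_1,z_2)}\exp\left(-\frac{Q^{-1}(z_1-z_2)\cdot(z_1-z_2)}{kt}\right)
\]
holds is $4\gamma\,Q^{-1}\mathbf n\cdot\mathbf n$. For the model operator of \cite{NS1} this number is $4/(1-|a|^2)$.
\end{teo}
{\sc Proof.} The map $\Theta$ transforms \eqref{general} and its boundary condition into \eqref{model} with parameters $c/\gamma$ and $\beta$. The realizations agree as well. Indeed, compose the change of variables of \cite[Section 5]{NS1} with \eqref{change} and with the dilation by $\gamma^{-1/2}$. The resulting linear map preserves the half-space and turns the principal part into $\Delta$, so it differs from $\Theta$ by an orthogonal transformation of the $x$ variables. Such a transformation only rotates $\beta$ in the form $\mathfrak a$.

Hence $p_Q(t,z_1,z_2)$ is a constant multiple of $p(t,\Theta z_1,\Theta z_2)$. Since $\Theta$ changes $V$ and $\Lambda$ only by bounded factors, the assertions follow from Theorem \ref{main} and Corollary \ref{consequences}(ii). \qed

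\end{document}
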